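\documentclass{llncs}

\usepackage{amssymb,amsmath,enumerate,boxedminipage}
\usepackage[T1]{fontenc}

\newcommand{\dia}{\hfill{$\diamond$}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\NP}{{\sf NP}}
\newcommand{\XP}{{\sf XP}}
\newcommand{\SOCT}{\textsc{Subset Odd Cycle Transversal}}
\newcommand{\WSOCT}{\textsc{Weighted Subset Odd Cycle Transversal}}
\newcommand{\SECT}{\textsc{Subset Even Cycle Transversal}}
\newcommand{\SFVS}{\textsc{Subset Feedback Vertex Set}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\clm}[2]{\medskip\noindent{\it Claim~#1: #2}\par\smallskip\noindent{\it Proof of Claim~#1.}}
\newcommand{\problemdef}[3]{\begin{center}\begin{boxedminipage}{.99\textwidth}
\textsc{#1}\\[2pt]\begin{tabular}{r p{0.8\textwidth}}
\textit{~~~~Instance:} & #2\\ \textit{Question:} & #3
\end{tabular}\end{boxedminipage}\end{center}}
\newtheorem{open}{Open Problem}

\title{Classifying Subset Odd Cycle Transversal\\ for $H$-Free Graphs}
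\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brettell, Johnson, Paesani and Paulusma determined the complexity of \SOCT\ on $H$-free graphs for all graphs $H$ other than $sP_1+P_4$. We settle all remaining cases, with and without weights. The problem is polynomial-time solvable if $H$ is an induced subgraph of $sP_1+P_4$ for some $s$, and is \NP-complete otherwise. For the weighted problem the boundary is $2P_1+P_4$. Our algorithm for $(sP_1+P_4)$-free graphs takes time $f(s)\,n^{O(s)}$, and the linear exponent is optimal under the Exponential Time Hypothesis. We prove the same two dichotomies for \SECT. We also answer another open question by giving an \XP\ algorithm for \WSOCT\ parameterized by the mim-width of a given layout.
\end{abstract}

\section{Introduction}

Several classical graph modification problems ask for a small set of vertices that meets every cycle of a given kind. For {\sc Feedback Vertex Set} these are all cycles, and for {\sc Odd Cycle Transversal} they are the cycles of odd length. In the \emph{subset} version of such a problem the input also specifies a set of terminals, and only the cycles through a terminal have to be met.

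Let $G=(V,E)$ be a graph and let $T\subseteq V$. A \emph{$T$-cycle} is a cycle, induced or not, with at least one vertex in $T$. An \emph{odd $T$-cycle transversal} is a set of vertices that meets every $T$-cycle of odd length.

\problemdef{Subset Odd Cycle Transversal}{a graph $G=(V,E)$, a set $T\subseteq V$ and an integer $k$.}{is there an odd $T$-cycle transversal of size at most $k$?}

\problemdef{Weighted Subset Odd Cycle Transversal}{a graph $G=(V,E)$, a set $T\subseteq V$, a weighting $w\colon V\to\mathbb{Q}^+$ and a rational number $k$.}{is there an odd $T$-cycle transversal of weight at most $k$?}

\noindent
Replacing odd $T$-cycles by even $T$-cycles gives \SECT, and replacing them by all $T$-cycles gives \SFVS.

These problems are \NP-complete, so it is natural to restrict the input. We write $H\ssi G$ if $H$ is an induced subgraph of $G$, and otherwise we call $G$ \emph{$H$-free}. We answer the following question.

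\medskip\noindent
{\it For exactly which graphs $H$ can {\sc (Weighted)} \SOCT\ be solved in polynomial time on $H$-free graphs?}

\head{Existing Results.}
Brettell, Johnson, Paesani and Paulusma~\cite{BJPP22} classified \SFVS\ and \SOCT\ on $H$-free graphs, except when $H=sP_1+P_4$ for some $s\geq 1$. Brettell, Johnson and Paulusma~\cite{BJP22} then studied the weighted problems. For odd cycles the outcome is as follows; the hardness results build on~\cite{CHJMP18,PT20}, and the notation is explained in Section~\ref{s-pre}.

\begin{theorem}[\cite{BJPP22,BJP22}]\label{t-known}
On $H$-free graphs, \SOCT\ is polynomial-time solvable if $H\ssi P_4$ or $H\ssi sP_1+P_3$ for some $s$, and is \NP-complete if $H$ contains an induced cycle, claw or $2P_2$. The weighted problem is polynomial-time solvable if $H$ is an induced subgraph of $P_4$, $P_1+P_3$ or $3P_1+P_2$, and is also \NP-complete if $5P_1\ssi H$.
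\end{theorem}

Paesani, Paulusma and Rz\k{a}\.{z}ewski~\cite{PPR22a} completed the classification of \SFVS. That problem is polynomial-time solvable if $H\ssi sP_1+P_4$ for some $s$, its weighted version is so if $H\ssi 2P_1+P_4$, and all other cases are \NP-complete. They left the odd cycle problems open, and to our knowledge Theorem~\ref{t-known} has not been improved since. Their proof relies on the presence of vertices of small degree in the graph that remains after the deletion. With odd cycles, the remaining terminals can form an arbitrarily large biclique.

More is known when $T=V$. {\sc Weighted Odd Cycle Transversal} is polynomial-time solvable for $P_5$-free graphs~\cite{ALLRSS25} and for $(sP_1+P_5)$-free graphs~\cite{HSSW24}, and it is quasi-polynomial-time solvable for $sP_4$-free graphs~\cite{GLMN26}. These results do not extend to the subset version, which is already hard for $2P_2$-free graphs.

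Bergougnoux, Papadopoulos and Telle~\cite{BPT22} solved {\sc Weighted} \SFVS\ in time $n^{O(d^2)}$, given a layout of mim-width $d$. They asked whether \SOCT\ also has an \XP\ algorithm for this parameter. The same question is Open Problem~4 in~\cite{BJPP22}.

\head{Our Results.}
We close all gaps in Theorem~\ref{t-known}. This solves the \SOCT\ part of Open Problem~1 in~\cite{BJPP22}, as well as Open Problem~3.

\begin{theorem}\label{t-main}
For every graph $H$, \SOCT\ on $H$-free graphs is polynomial-time solvable if $H\ssi sP_1+P_4$ for some $s\geq 0$, and is \NP-complete otherwise.
\end{theorem}

\begin{theorem}\label{t-weighted}
For every graph $H$, \WSOCT\ on $H$-free graphs is polynomial-time solvable if $H\ssi 2P_1+P_4$, and is \NP-complete otherwise.
\end{theorem}

\noindent
We also determine, up to a constant factor, how the exponent depends on $s$.

\begin{theorem}\label{t-time}
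For $s\geq 1$, \SOCT\ on $(sP_1+P_4)$-free graphs can be solved in time $f(s)\,n^{O(s)}$ for some computable function $f$. Unless the Exponential Time Hypothesis (ETH) fails, it cannot be solved in time $g(s)\,n^{o(s)}$ for any computable function $g$.
\end{theorem}

\noindent
Our method also handles even cycles, a direction proposed in~\cite{BJPP22}. Together with~\cite{PPR22a}, this shows that the classification is the same for odd $T$-cycles, even $T$-cycles and all $T$-cycles.

\begin{theorem}\label{t-even}
Theorems~\ref{t-main} and~\ref{t-weighted} also hold for \SECT\ and its weighted version, respectively.
\end{theorem}

\noindent
Finally, we answer the question on mim-width, with the same running time as in~\cite{BPT22}.

\begin{theorem}\label{t-mim}
Given a layout of mim-width $d\geq 1$ of the input graph, \WSOCT\ can be solved in time $n^{O(d^2)}$.
\end{theorem}

To prove Theorems~\ref{t-main}--\ref{t-time} we consider the graph $F$ that remains after an optimal transversal is deleted. If a few more deletions break $F$ into many components, we reduce to a graph that is $P_4$-free up to a few vertices. A reduction of this kind is also central in~\cite{PPR22a}. Otherwise $F$ has few cutvertices, and we guess these together with a small dominating set of the rest of $F$. Guessing dominating sets is familiar from $P_5$-free graphs~\cite{ALLRSS25,HSSW24}. Our main step is to show that the guess leaves an independent set problem in an auxiliary graph that is bipartite up to $P_4$-free modules. A different auxiliary graph is used for $T=V$ in~\cite{GLMN26}.

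Section~\ref{s-pre} contains our terminology and basic tools. We treat odd cycles in Section~\ref{s-odd}, even cycles in Section~\ref{s-even} and mim-width in Section~\ref{s-mim}. Section~\ref{s-con} lists some open problems.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple, and $n$ is the number of vertices of the input graph $G=(V,E)$. Our running times omit a factor polynomial in the encoding length of the weights. We write $P_r$ for the $r$-vertex path, $G_1+G_2$ for a disjoint union, and $sG$ for the disjoint union of $s$ copies of $G$. The \emph{claw} is the star $K_{1,3}$. For $U\subseteq V$, the set $N(U)$ consists of the vertices outside $U$ with a neighbour in $U$, and $N[U]=N(U)\cup U$. Two vertex sets are \emph{anti-complete} if no edge joins them.

A connected $P_4$-free graph on at least two vertices is the join of two smaller graphs, and the resulting recursive decomposition (the cotree) can be computed in linear time~\cite{CPS85}. A maximum-weight independent set can be found in polynomial time in a $P_4$-free graph, using the cotree, and in a bipartite graph, using a minimum cut.

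A graph is \emph{$T$-bipartite} if it has no odd $T$-cycle. We work with the complements of transversals: a \emph{solution} is a set $B\subseteq V$ such that $G[B]$ is $T$-bipartite, and we seek a solution of maximum weight. Subsets of solutions are solutions, and so is $V\setminus T$.

A \emph{block} of a graph $F$ is a maximal connected subgraph that has at least two vertices and no cutvertex of its own. We identify blocks and components with their vertex sets. Every edge and every cycle lies in exactly one block. The \emph{incidence graph} of a family $\mathcal Q$ of subsets of $V(F)$ has a node for each vertex of $F$ and a node for each member of $\mathcal Q$, and joins each vertex to the members that contain it. For the family of blocks this graph is a forest, which we call the \emph{block forest} of $F$. The cutvertices of $F$ are the vertices that lie in at least two blocks.

\begin{lemma}[{\cite[Lemma~3 and its proof]{BJPP22}}]\label{l-block}
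A graph is $T$-bipartite if and only if each of its blocks that meets $T$ is bipartite. This can be tested in linear time.
\end{lemma}

\begin{lemma}\label{l-glue}
Let $\mathcal Q$ be a family of vertex sets of a graph $F$ whose incidence graph is a forest. If every edge of $F$ lies in a member of $\mathcal Q$, then every edge and every cycle of $F$ lies in exactly one member.
\end{lemma}

\begin{proof}
Two members share at most one vertex, which gives uniqueness. Suppose that consecutive edges $uv$ and $vx$ of a cycle lie in different members $Q$ and $Q'$. The rest of the cycle gives a walk from $Q$ to $Q'$ in the incidence graph that avoids $v$. This is impossible, as $Q,v,Q'$ is the only path between these nodes. \qed
\end{proof}

The next lemma uses the expressibility of the problem in monadic second-order logic over vertex sets (MSO$_1$), which was noted in~\cite{BPT22}.

\begin{lemma}\label{l-cograph}
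Given $(G,T,w)$ and a set $Z$ such that $G-Z$ is $P_4$-free, a solution of maximum weight can be found in time $f(|Z|)\,n^{O(1)}$ for some computable function $f$.
\end{lemma}

\begin{proof}
Courcelle, Makowsky and Rotics~\cite{CMR00} proved that a maximum-weight vertex set satisfying a fixed MSO$_1$ formula, which may refer to $T$, can be found in time $f'(c)\,n^{O(1)}$ if a clique-width expression with $c$ labels is given. Here $f'$ is computable. The cotree of $G-Z$ gives an expression with two labels. Refining these labels by neighbourhoods in $Z$, and giving each vertex of $Z$ its own label, yields an expression for $G$ with $2^{|Z|+1}+|Z|$ labels. The blocks of $G[B]$ are the maximal subsets of $B$ of size at least~$2$ that are connected and stay connected when any one vertex is deleted. Hence the condition in Lemma~\ref{l-block} is expressible in MSO$_1$. \qed
\end{proof}

\section{Subset Odd Cycle Transversal}\label{s-odd}

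In this section we prove Theorems~\ref{t-main}--\ref{t-time}. Let $s\geq 1$ and let $G$ be $(sP_1+P_4)$-free. A set $B\subseteq V$ is \emph{$p$-scattered} if there is a set $Z\subseteq B$ with $|Z|\leq p$ such that $G[B\setminus Z]$ has at least $s+4$ components. We start with two lemmas.

\begin{lemma}\label{l-scattered}
In time $f(p)\,n^{p+s+O(1)}$ we can find a solution whose weight is at least that of every $p$-scattered solution.
\end{lemma}

\begin{proof}
Consider every set $Z$ of size at most $p$ and every independent set $J$ of size $s+4$. Let
\[U=\{v\in V\setminus Z : |N[v]\cap J|\leq 1\}.\]
The closed neighbourhood of an induced $P_4$ in $G[U]$ would contain at most four vertices of $J$, and $s$ other vertices of $J$ would complete an induced $sP_1+P_4$. So $G[U]$ is $P_4$-free, and we apply Lemma~\ref{l-cograph} to $G[U\cup Z]$. We return the heaviest solution found, or $\emptyset$ if there is no choice for $J$.

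Suppose that $G[B\setminus Z]$ has at least $s+4$ components, and let $J$ consist of one vertex from each of $s+4$ of them. Then $B\subseteq U\cup Z$, which proves correctness. \qed
\end{proof}

\begin{lemma}\label{l-cut}
If $B$ is not $(s+4)$-scattered, then $G[B]$ has at most $2s+6$ cutvertices.
\end{lemma}

\begin{proof}
Root each tree of the block forest of $G[B]$ at a vertex, so that all vertices have even depth. If there are at least $2s+7$ cutvertices, then there is a set $Z$ of $s+4$ cutvertices whose depths are congruent modulo~$4$. Each $z\in Z$ has a child block, and this block has a child $j_z$. The depth of $j_z$ shows that $j_z\notin Z$.

Let $z,z'\in Z$ be distinct, where $z$ is not an ancestor of $z'$. Then $j_z$ is a descendant of $z$ and $j_{z'}$ is not, so no path of $G[B]-z$ joins them. Hence $G[B\setminus Z]$ has at least $s+4$ components, a contradiction. \qed
\end{proof}

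All our algorithms for $H$-free graphs come from the following result. Note that it allows weights for every $s$.

\begin{theorem}\label{t-core}
Let $G$ be $(sP_1+P_4)$-free, and let $T$ and $w$ be given. In time $f(s)\,n^{O(s)}$ we can find a solution $B^*$ such that $w(B^*)\geq w(B)$ for every solution $B$ with $|B\cap T|>6s+11$. If $s=2$, then $w(B^*)\geq w(B)$ for every solution $B$.
\end{theorem}

\begin{proof}
Let $p=5s+8$. We return the heaviest among $V\setminus T$, the solution given by Lemma~\ref{l-scattered}, and the solutions recorded by a procedure described below. It therefore suffices to consider a solution $B$ that meets $T$ and is not $p$-scattered. Let $F=G[B]$.

\head{Pieces and classes.}
Let $Z_0$ be the set of cutvertices of $F$. By Lemma~\ref{l-cut}, $|Z_0|\leq 2s+6$, so $F-Z_0$ has at most $s+3$ components. Let $Z$ consist of $Z_0$ and the isolated vertices of $F-Z_0$. Then $|Z|\leq 3s+9$.

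We call the components of $F-Z$ \emph{pieces}. There are at most $s+3$ pieces, and each has at least two vertices. As a piece contains no cutvertex of $F$, it lies in a single block of $F$, and this block also contains all its neighbours in $F$. The piece is \emph{rigid} if this block meets $T$, and \emph{free} otherwise.

By Lemma~\ref{l-block}, each rigid piece $P$ has a bipartition $(X_P,Y_P)$, where we assume $|X_P|\geq |Y_P|$. Let $X$ be the union of the sets $X_P$, and let $Y$ be the union of the sets $Y_P$. We distinguish two cases.
\begin{itemize}
\item In Case~1, $|Y|\geq 2s$. We choose $I\subseteq X$ and $I'\subseteq Y$, both of size $2s$, such that $|I\cap P|=|I'\cap P|$ for every rigid piece $P$. This is possible because $|X_P|\geq|Y_P|$.
\item In Case~2, $|Y|<2s$. Then $|Z\cup Y|\leq p$, and the vertices of $X$ are isolated in $F-(Z\cup Y)$. Hence $|X|\leq s+3$. We add $X\cup Y$ to $Z$. Now $|Z|\leq 6s+11$, only free pieces are left, and $B\cap T\subseteq Z$.
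\end{itemize}

Each free piece is a \emph{free class}. Each rigid piece $P$ gives two \emph{rigid classes}, $X_P$ and $Y_P$. The \emph{mate} $C^*$ of a class $C$ is $C$ itself if $C$ is free, and is the other class of the same piece if $C$ is rigid. All neighbours of a vertex of $C$ in $F-Z$ lie in $C^*$.

Next we choose a set $S\subseteq B\setminus Z$ such that every vertex of $B\setminus Z$, including those of $S$, has a neighbour in $S$. Suppose first that $F-Z$ has an induced $P_4$. Take its four vertices and a maximal independent set $J$ among the vertices of $F-Z$ outside its closed neighbourhood. Then $|J|\leq s-1$, and we add one neighbour in $F-Z$ of each vertex of $J$. If instead $F-Z$ is $P_4$-free, then each piece is a join, and we take one vertex from each side of each join. Either way we take at most $2s+6$ vertices. In Case~1 we also add $I\cup I'$ to $S$. So $|S|\leq 6s+6$.

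\head{The conflict graph.}
For a class $C$, let $A(C)$ be the set of vertices $v\in V\setminus(Z\cup S)$ such that
\begin{equation}\label{e-cand}
\emptyset\neq N(v)\cap S\subseteq C^* \quad\mbox{and}\quad N(v)\cap Z\subseteq N(C),
\end{equation}
and such that $v\notin T$ if $C$ is free. These sets are pairwise disjoint. Every vertex of $C$ satisfies~\eqref{e-cand}, and $C\setminus S\subseteq A(C)$.

The \emph{conflict graph} $\Gamma$ has vertex set $\bigcup_C A(C)$. Two vertices $u\in A(C)$ and $v\in A(D)$ are adjacent in $\Gamma$ if $uv\in E$ and $D\neq C^*$. In other words, we discard the edges inside $A(C)$ when $C$ is free, and the edges between $A(C)$ and $A(C^*)$ when $C$ is rigid. The set $B\setminus(Z\cup S)$ is independent in $\Gamma$. Our first claim is a converse.

\clm{1}{If $U$ is independent in $\Gamma$, then $B'=Z\cup S\cup U$ is a solution.}
For each class $C$, let $C'=(S\cap C)\cup(U\cap A(C))$. By~\eqref{e-cand} and the independence of $U$, an edge of $G[B']$ with one end in $C'$ has its other end in $(C^*)'$ or in $Z\cap N(C)$.

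For each block $Q$ of $F$, let $Q'$ be the union of $Q\cap Z$ and the sets $C'$ with $C\subseteq Q$. Then every edge of $G[B']$ lies in some $Q'$. Each vertex of $B'\setminus Z$ lies in exactly one $Q'$, so the incidence graph of the sets $Q'$ is a subgraph of the block forest of $F$ with some leaves added. By Lemma~\ref{l-glue}, every cycle of $G[B']$ lies in some $Q'$.

If $Q$ does not meet $T$, then all classes in $Q$ are free, so $Q'$ does not meet $T$. If $Q$ meets $T$, take a proper $2$-colouring of $Q$. Each class $C\subseteq Q$ is rigid and monochromatic, and the vertices of $C^*$ and of $Z\cap N(C)$ have the opposite colour. Giving $C'$ the colour of $C$ yields a proper $2$-colouring of $G[Q']$. Hence $G[B']$ has no odd $T$-cycle. \dia

\head{The procedure.}
The graph $\Gamma$ is determined by the following \emph{description}: the sets $Z$ and $S$, the number of classes and their mates, and the sets $S\cap C$ and $Z\cap N(C)$ for each class $C$. There are $2^{O(s^2)}n^{O(s)}$ possible descriptions. For each of them we construct $\Gamma$ and do as follows, abandoning the description if a check fails.
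\begin{enumerate}
\item For each rigid class $C$ and each component $K$ of $G[A(C)]$, check that $K$ is $P_4$-free, find a maximum-weight independent set $K^\circ$ of $G[K]$, and delete $K\setminus K^\circ$ from $\Gamma$. Call the resulting graph $\Gamma^\circ$.
\item Check that $\Gamma^\circ$ is bipartite, and find a maximum-weight independent set $U$ of $\Gamma^\circ$.
\item Check that $Z\cup S\cup U$ is a solution, and record it.
\end{enumerate}
This takes polynomial time per description. Now consider the description that comes from $B$. By Claim~1, it suffices to show that the first two checks succeed and that $\Gamma^\circ$ contains a maximum-weight independent set of $\Gamma$.

\head{Case 1: $|Y|\geq 2s$.}
Let $C$ be a rigid class. Select one class from each rigid piece, with $C$ among the selected classes, and let $J_C$ be the set of vertices of $I\cup I'$ in the selected classes. Then $J_C$ is an independent subset of $S$. It has $|I\cap P|$ vertices in each rigid piece $P$, so $|J_C|=2s$. By~\eqref{e-cand}, $J_C$ is anti-complete to $A(C)$, and to $A(W)\cup(S\cap W)$ for every free class $W$.

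\clm{2}{For every rigid class $C$, the union of $A(C)$ and the sets $A(W)\cup(S\cap W)$, over all free classes $W$, induces a $P_4$-free subgraph of $G$.}
This union is disjoint from $J_C$ and anti-complete to it, and $|J_C|\geq s$. \dia

\clm{3}{If $W$ and $W'$ are distinct free classes, then $A(W)$ is anti-complete to $A(W')$.}
Suppose that $u\in A(W)$ and $v\in A(W')$ are adjacent. By~\eqref{e-cand}, $u$ has a neighbour $a\in S\cap W$ and $v$ has a neighbour $a'\in S\cap W'$, and $auva'$ is an induced $P_4$. As a rigid class exists, this contradicts Claim~2. \dia

\clm{4}{If $C$ and $D$ are rigid classes of different pieces, then $A(C)$ is anti-complete to $A(D)$.}
As $|I|=2s$, one of the two pieces contains at most $s$ vertices of $I$. By symmetry we may assume that this is the piece $P$ containing $C$. Suppose that $u\in A(C)$ and $v\in A(D)$ are adjacent. Then $u$ has a neighbour $a\in S\cap C^*$, and $a$ has a neighbour $b\in S\cap C$. By~\eqref{e-cand}, $bauv$ is an induced $P_4$.

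The independent set $J_D\setminus P$ has at least $s$ vertices, none of them on this path. It is anti-complete to $v\in A(D)$. It is also anti-complete to $\{b,a,u\}$, because all neighbours of these vertices in $S$ lie in $P$. So $G$ contains an induced $sP_1+P_4$, a contradiction. \dia

\clm{5}{Let $C$ be a rigid class, let $K$ be a component of $G[A(C)]$, and let $W$ be a free class. Then every $v\in A(W)$ is adjacent to all or none of the vertices of $K$.}
Otherwise $K$ has an edge $uu'$ such that $v$ is adjacent to $u$ but not to $u'$. Let $a\in S\cap W$ be a neighbour of $v$. Then $avuu'$ is an induced $P_4$, contradicting Claim~2. \dia

\medskip\noindent
By Claim~2, the check in Step~1 succeeds. By Claims~3 and~4, every edge of $\Gamma$ either lies in one of the components $K$ of Step~1, or joins such a component to a set $A(W)$ with $W$ free. Hence $\Gamma^\circ$ is bipartite. By Claim~5, all vertices of $K$ have the same neighbours in $\Gamma-K$. So if an independent set of $\Gamma$ meets $K$, we can replace its part in $K$ by $K^\circ$ without losing independence or weight. Thus $\Gamma^\circ$ contains a maximum-weight independent set of $\Gamma$.

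\head{Case 2: $|Y|<2s$.}
Here $|B\cap T|\leq|Z|\leq 6s+11$, so there is nothing to prove unless $s=2$. All classes are free. Hence $\Gamma^\circ=\Gamma$, and each set $A(W)$ is independent in $\Gamma$. If there are at most two classes, then $\Gamma$ is bipartite.

Suppose that there are at least three classes, and let $t\in B\cap T$. A piece with a neighbour in $B\cap T$ would be rigid, so $t\notin N(W)$ for every class $W$. As $t\in Z$, it follows from~\eqref{e-cand} that $t$ has no neighbour in $S$ or in any $A(W)$. An edge $uv$ of $\Gamma$ would join sets $A(W)$ and $A(W')$ with $W\neq W'$, and would extend to an induced path $auva'$ as in Claim~3. This path, the vertex $t$ and a vertex of $S$ in a third class would induce $2P_1+P_4$. So $\Gamma$ has no edges, and again it is bipartite. \qed
\end{proof}

We can now prove our three theorems on odd cycles.

\head{Proof of Theorem~\ref{t-time}.}
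Let $B$ be a solution of maximum size. If $|B\cap T|>6s+11$, then Theorem~\ref{t-core} finds a solution of the same size. Otherwise we use a counting argument from~\cite{PT20,BJPP22}. As $V\setminus T$ is a solution, $|V\setminus(T\cup B)|\leq|B\cap T|\leq 6s+11$. So $B$ is one of the $n^{O(s)}$ sets that differ from $V\setminus T$ in at most $12s+22$ vertices, and we test all of these.

For the lower bound, let $G_0$ be a graph whose vertex set is partitioned into $r$ cliques. Assuming ETH, no algorithm decides in time $g(r)\,n^{o(r)}$ whether $G_0$ has an independent set of size $r$; this is {\sc Multicoloured Independent Set}, see~\cite[Chapter~14]{CFK15}. Let $G$ be the join of two copies of $G_0$, and let $T=V(G)$. Then $G$ and $G_0$ have the same independence number, so $G$ is $(rP_1+P_4)$-free. Moreover, $G$ has an induced bipartite subgraph on $2r$ vertices if and only if $G_0$ has an independent set of size $r$. \qed

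\head{Proof of Theorems~\ref{t-main} and~\ref{t-weighted}.}
If $H$ contains an induced cycle, claw or $2P_2$, then both problems are \NP-complete by Theorem~\ref{t-known}. Otherwise $H$ is a disjoint union of paths, at most one of which has an edge, and that path has at most four vertices. So $H\ssi sP_1+P_4$ for some $s\geq 1$, and Theorem~\ref{t-main} follows from Theorem~\ref{t-time}.

If in addition $5P_1\ssi H$, then the weighted problem is \NP-complete by Theorem~\ref{t-known}. If not, then $H$ is an induced subgraph of $4P_1$, $3P_1+P_2$, $2P_1+P_3$ or $2P_1+P_4$. In all cases $H\ssi 2P_1+P_4$, and we apply Theorem~\ref{t-core} with $s=2$. \qed

\section{Subset Even Cycle Transversal}\label{s-even}

In this section only, a \emph{solution} is a set $B$ such that $G[B]$ has no even $T$-cycle. We replace Lemma~\ref{l-block} by the following lemma; see Jacob et al.~\cite{JBDP21} for a related characterization.

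\begin{lemma}\label{l-even}
A graph has no even $T$-cycle if and only if the following holds for every block $Q$ with at least three vertices and every $t\in Q\cap T$: the vertex $t$ has exactly two neighbours in $Q$, and $Q-t$ has a proper $2$-colouring in which they receive different colours.
\end{lemma}

\begin{proof}
The condition clearly makes every $T$-cycle odd. Conversely, assume that there is no even $T$-cycle. The graph $Q-t$ is connected. If $t$ has three neighbours in $Q$, then a minimal tree in $Q-t$ containing them gives three internally disjoint paths from $t$ to a common vertex. Two of these have the same parity and form an even $T$-cycle. So $t$ has exactly two neighbours in $Q$.

If $Q-t$ has an odd cycle, then $t$ is joined to it by two paths that share only $t$, and we obtain cycles of both parities through $t$. So $Q-t$ is bipartite. The two neighbours of $t$ have different colours, since a path between them in $Q-t$ must be odd. \qed
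\end{proof}

This condition can be tested in polynomial time and expressed in MSO$_1$. Hence Lemmas~\ref{l-cograph} and~\ref{l-scattered} hold for even cycles too.

\head{Proof of Theorem~\ref{t-even}.}
By the analysis of $H$ at the end of Section~\ref{s-odd}, we need two algorithms and the hardness results corresponding to Theorem~\ref{t-known}.

\smallskip\noindent{\it The unweighted algorithm.}
Let $G$ be $(sP_1+P_4)$-free, and let $B$ be an optimal solution. By Lemma~\ref{l-scattered}, we may assume that $B$ is not $(2s+8)$-scattered. Then the set $Z_0$ of cutvertices of $F=G[B]$ has size at most $2s+6$. By Lemma~\ref{l-even}, the vertices of $(B\cap T)\setminus Z_0$ have degree at most~$2$ in $F$. If there were $3(s+4)$ of them, then $s+4$ would be pairwise non-adjacent, and deleting their at most $2s+8$ neighbours would isolate them. So $|B\cap T|\leq 5s+17$, and we find $B$ by enumeration as in the proof of Theorem~\ref{t-time}.

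\smallskip\noindent{\it The weighted algorithm.}
Let $s=2$, $c=10+27\cdot 29$ and $p=c+8$. We may assume that the optimal solution $B$ meets $T$ and is not $p$-scattered. As above, $|Z_0|\leq 10$ and $|B\cap T|\leq 27$. At most five blocks of $F$ contain a vertex outside $Z_0$, since $F-Z_0$ has at most five components. At most nine blocks lie inside $Z_0$. By Lemma~\ref{l-even}, every vertex of $B\cap T$ thus has degree at most $28$ in $F$. Hence $Z_1=Z_0\cup(N[B\cap T]\cap B)$ has size at most $c$.

We follow the proof of Theorem~\ref{t-core}, with $Z_1$ in place of $Z_0$ and with the vertices of $T$ excluded from every set $A(C)$. Rigid pieces are bipartite by Lemma~\ref{l-even}. Initially $|Z|\leq c+5$, so in Case~2 we still have $|Z\cup Y|\leq p$ and $|X|\leq 5$. The number of descriptions therefore remains polynomial.

The only other place where parity was used is the last paragraph of the proof of Claim~1. Now $Q'\cap T=Q\cap T$ for every block $Q$ of $F$. Let $t\in Q\cap T$. If $|Q|=2$, then $Q\subseteq Z$ and $Q'=Q$. Otherwise, as all neighbours of $t$ in $F$ lie in $Z$, it follows from~\eqref{e-cand} that $t$ has the same two neighbours in $Q'$ as in $Q$. The colouring of $Q-t$ from Lemma~\ref{l-even} extends to $G[Q']-t$ by giving each $C'$ the colour of $C$. So every cycle of $G[Q']$ through $t$ is odd, and Claim~1 holds. The rest of the proof is unchanged.

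\smallskip\noindent{\it Hardness.}
If $H$ contains an induced cycle or claw, the problem is \NP-complete already for $T=V$~\cite{PPR22b}. For the other cases we adapt the reductions of~\cite{BJPP22,PT20}. Let $(G_0,k)$ be an instance of {\sc Vertex Cover}.

Form a clique from $V(G_0)$ and $k+1$ new vertices. Add an independent set $T=E(G_0)$, and join each $e\in T$ to its two ends. The resulting graph is split, and thus $2P_2$-free. A vertex cover of $G_0$ meets all $T$-cycles. Conversely, a transversal of size at most $k$ misses some new vertex $x$, so it contains one of $e,u,v$ for each $4$-cycle $euxv$ with $e=uv$. Replacing each such $e$ by one of its ends gives a vertex cover of size at most $k$.

For $5P_1$ we may assume that $V(G_0)$ is partitioned into three independent sets $V_1,V_2,V_3$, because {\sc Vertex Cover} stays hard when every edge is subdivided twice~\cite{Po74}. Add vertices $a_i,b_i$ to $G_0$ and make $V_i\cup\{a_i,b_i\}$ a clique, for $i=1,2,3$. Add a vertex $t$ adjacent to $a_1,a_2,a_3$, and let $T=\{t\}$. The resulting graph is covered by four cliques, so it is $5P_1$-free. Give the new vertices weight $k+1$ and the others weight~$1$. A vertex cover of $G_0$ meets all $T$-cycles. Conversely, a transversal of weight at most $k$ lies in $V(G_0)$. For each edge $uv$ of $G_0$ with $u\in V_i$ and $v\in V_j$, it meets the $6$-cycle $ta_ib_iuva_j$ in $u$ or $v$. So it is a vertex cover. \qed

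\section{Graphs of Bounded Mim-Width}\label{s-mim}

We return to odd cycles and prove Theorem~\ref{t-mim}. For $A\subseteq V$, an edge is \emph{crossing} if it has exactly one end in $A$. Let $\mathrm{mim}(A)$ be the maximum size of an induced matching in the graph formed by the crossing edges. A \emph{layout} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. Each node determines the set $A$ of leaves below it, and the \emph{mim-width} of the layout is the maximum of $\mathrm{mim}(A)$ over all nodes.

As in~\cite{BPT22}, we keep a small representative family of partial solutions at each node. The new part is the way in which we describe the blocks of a solution at a cut. Fix a set $A$ with $\mathrm{mim}(A)\leq d$.

Every $D\subseteq V\setminus A$ has a subset $R$ with $|R|\leq d$ and $N(R)\cap A=N(D)\cap A$~\cite{BV13}. Indeed, in a minimal subset with this neighbourhood each vertex has a private neighbour in $A$, which gives an induced matching. We call $R$ a \emph{representative} of $D$.

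Our first lemma is an analogue for blocks of the fact that the crossing edges of an induced forest have a small vertex cover~\cite{JKT20,BPT22}.

\begin{lemma}\label{l-mark}
Every induced subgraph $F$ of $G$ has a set $Z$ of at most $42d$ vertices with the following properties, where a block of $F$ is \emph{marked} if it contains at least two vertices of $Z$:
\begin{enumerate}[(a)]
\item every crossing edge of $F$ has an end in $Z$ or lies in a marked block;
\item every vertex that lies in two marked blocks belongs to $Z$;
\item at most $28d$ blocks are marked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a maximal set of pairwise disjoint crossing edges of $F$ that lie in pairwise different blocks. Let $Q(e)$ be the block containing $e\in M$. We first show that $|M|\leq 14d$.

Root each tree of the block forest $\Phi$ of $F$ at a vertex. Each $e\in M$ has an end $b(e)$ that is a child of $Q(e)$; let $a(e)$ be its other end. Choose $M'\subseteq M$ with $|M'|\geq|M|/2$ such that all vertices $b(e)$ with $e\in M'$ are on the same side of the cut. We count the ordered pairs of distinct $e,e'\in M'$ for which $b(e)a(e')$ is an edge. Let $Q$ be the block containing this edge. Then either $Q=Q(e)$ or $b(e)$ is the parent of $Q$.
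\begin{itemize}
\item If $a(e')$ is the parent of $Q$, then $Q=Q(e)$. So $e$ determines $e'$.
\item Otherwise $Q$ is the parent of $a(e')$. So $e'$ determines $Q$, which leaves at most two choices for $e$.
\end{itemize}
Hence there are at most $3|M'|$ such pairs. By Tur\'an's theorem, some $|M'|/7$ or more edges of $M'$ include no such pair, and they form an induced matching among the crossing edges. Thus $|M|\leq 14d$.

Let $\Sigma$ consist of the ends of the edges of $M$ and the blocks $Q(e)$. Then $\Phi[\Sigma]$ has at most $|M|$ components. As long as some node outside $\Sigma$ has two neighbours in $\Sigma$, add it to $\Sigma$. Since $\Phi$ is a forest, each step lowers the number of components of $\Phi[\Sigma]$, so there are at most $|M|$ steps. Let $Z$ be the set of vertices of $F$ in the final set $\Sigma$. Then $|Z|\leq 3|M|$, and the marked blocks are exactly the blocks in $\Sigma$, of which there are at most $2|M|$. Property~(a) follows from the maximality of $M$, and~(b) from the construction of $\Sigma$. \qed
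\end{proof}

A \emph{test} for $A$ consists of:
\begin{itemize}
\item a set $Z\subseteq V$ with $|Z|\leq 42d$, an integer $m\leq 28d$, and a set $R\subseteq V\setminus A$ with $|R|\leq d$;
\item for each $i\in\{1,\ldots,m\}$, a label \emph{rigid} or \emph{free}, a set $Z_i\subseteq Z$, a map $c_i\colon Z_i\to\{0,1\}$, and sets $R_i^0,R_i^1\subseteq V\setminus A$ of size at most $d$;
\item a family $\mathcal P$ of at most $70d$ subsets of $Z\cup\{1,\ldots,m\}$.
\end{itemize}
There are $n^{O(d^2)}$ tests. Given a test and a set $X\subseteq A$, let $G_X=G[X\cup Z]$ and
\[N_i=Z_i\cup\big((X\setminus Z)\cap N(R_i^0\cup R_i^1)\big).\]
Construct $G_X^+$ from $G_X$ by adding, for each $i$, two adjacent vertices $p_i$ and $q_i$, both adjacent to all of $N_i$. Let $K_i^+$ be the block of $G_X^+$ containing $p_iq_i$, and let $K_i=K_i^+\setminus\{p_i,q_i\}$. All edges at $p_i$ or $q_i$ lie in $K_i^+$, so $N_i\subseteq K_i$. We say that $X$ \emph{passes} the test if the following conditions hold.
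\begin{enumerate}[(T1)]
\item $G_X$ is $T$-bipartite, and $X\setminus Z$ is anti-complete to $R$.
\item The blocks $K_1^+,\ldots,K_m^+$ are distinct. (Hence each $K_i$ lies in $G_X$.)
\item If $i$ is free, then $K_i\cap T=\emptyset$. If $i$ is rigid, then $G[K_i]$ has a proper $2$-colouring that extends $c_i$ and, for $j=0,1$, gives colour $1-j$ to every vertex of $(X\setminus Z)\cap N(R_i^j)$.
\item The block forest of $G_X^+$ remains a forest if we add, for each $P\in\mathcal P$, a new node adjacent to the elements of $P$, where $i$ stands for $K_i^+$.
\end{enumerate}
These conditions can be checked in polynomial time.

\begin{lemma}\label{l-test}
Let $X\subseteq A$ and $Y\subseteq V\setminus A$ be such that $X\cup Y$ is a solution. Then $X$ passes a test with the property that $X'\cup Y$ is a solution for every $X'\subseteq A$ that passes it.
\end{lemma}

\begin{proof}
Let $F=G[X\cup Y]$, with block forest $\Phi$. Take $Z$ from Lemma~\ref{l-mark}, and let $Q_1,\ldots,Q_m$ be the marked blocks. An unmarked block $Q$ has at most one vertex in $Z$, so $Q-Z$ is connected. By~(a), $Q-Z$ has no crossing edge. Hence $Q\setminus Z\subseteq X$ or $Q\setminus Z\subseteq Y$, and we call $Q$ an \emph{$X$-block} or a \emph{$Y$-block} accordingly.

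Let $\Phi_Y$ be the subforest of $\Phi$ induced by $Y\setminus Z$ and the $Y$-blocks. Its neighbours in $\Phi$ lie in $Z\cup\{Q_1,\ldots,Q_m\}$. Let $\mathcal P$ consist of the neighbourhoods of those components of $\Phi_Y$ that have at least two neighbours, with $Q_i$ written as $i$. As $\Phi$ is a forest, $|\mathcal P|\leq|Z|+m\leq 70d$.

If $Q_i$ meets $T$, label $i$ rigid and let $\varphi_i\colon Q_i\to\{0,1\}$ be a proper $2$-colouring. Otherwise label $i$ free and let $\varphi_i\equiv 0$. Let $Z_i=Z\cap Q_i$, and let $c_i$ be the restriction of $\varphi_i$ to $Z_i$. Let $Y_i=(Y\cap Q_i)\setminus Z$, and let $R_i^j$ be a representative of $Y_i^j=Y_i\cap\varphi_i^{-1}(j)$. Let $R$ be a representative of $Y_*=Y\setminus(Z\cup Y_1\cup\dots\cup Y_m)$. This defines the test.

\clm{1}{$X$ passes the test.}
By~(a), $X\setminus Z$ is anti-complete to $Y_*$, so (T1) holds. By~(a) and~(b), every edge between $X\setminus Z$ and $Y_i$ lies in $Q_i$. Hence $N_i\subseteq Q_i\setminus Y_i$, and $N_i$ contains every vertex of $Q_i\setminus Y_i$ with a neighbour in $Y_i$.

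We show that the blocks of $G_X^+$ are the $X$-blocks and the sets $L_i=(Q_i\setminus Y_i)\cup\{p_i,q_i\}$. These sets cover the edges of $G_X^+$. Their incidence graph is obtained from $\Phi-\Phi_Y$ by adding leaves, so it is a forest. By Lemma~\ref{l-glue}, it suffices to show that $L_i\subseteq K_i^+$. Let $v\in Q_i\setminus(Y_i\cup N_i)$. As $|N_i|\geq|Z_i|\geq 2$, the block $Q_i$ contains two paths from $v$ to $N_i$ that share only $v$ and meet $N_i$ only in their last vertices. These paths avoid $Y_i$. So $v$ lies on a cycle of $G_X^+$ through $p_iq_i$, as required.

Thus $K_i=Q_i\setminus Y_i$. This gives (T2), and (T3) with the colouring $\varphi_i$. The graph in (T4) is obtained from $\Phi$ by contracting or deleting each component of $\Phi_Y$ and adding leaves. So it is a forest. \dia

\clm{2}{If $X'\subseteq A$ passes the test, then $F'=G[X'\cup Y\cup Z]$ is $T$-bipartite.}
We now let $N_i$, $K_i^+$ and $K_i$ refer to $X'$. Let $\mathcal Q$ consist of the sets $K_i\cup Y_i$, the blocks of $G_{X'}^+$ other than $K_1^+,\ldots,K_m^+$, and the $Y$-blocks of $F$. Its incidence graph is obtained from the forest in (T4) as follows. Delete the leaves $p_i$ and $q_i$, expand each node $P\in\mathcal P$ back into its component of $\Phi_Y$, and attach each other component of $\Phi_Y$ by at most one edge. The result is a forest.

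Every edge of $F'$ lies in a member of $\mathcal Q$. This is clear for the edges of $G_{X'}$. Any other edge is of the form $vy$ with $y\in Y\setminus Z$, and there are two possibilities.
\begin{enumerate}[(i)]
\item If $v\in Y\cup Z$, then $vy$ is an edge of $F$. It lies in a $Y$-block or in some set $Z_i\cup Y_i\subseteq K_i\cup Y_i$.
\item If $v\in X'\setminus Z$, then $y\notin Y_*$ by (T1). So $y\in Y_i^j$ for some $i$ and $j$. Then $v\in N(R_i^j)$, and hence $v\in N_i\subseteq K_i$.
\end{enumerate}
By Lemma~\ref{l-glue}, it remains to show that each member of $\mathcal Q$ induces a $T$-bipartite graph. This holds for the $Y$-blocks, and by (T1) for the members that lie in $G_{X'}$. If $i$ is free, then $K_i\cup Y_i$ does not meet $T$.

If $i$ is rigid, colour $K_i$ as in (T3) and $Y_i$ by $\varphi_i$. The edges inside $K_i$ are properly coloured. As each edge lies in only one member of $\mathcal Q$, every other edge inside $K_i\cup Y_i$ lies in $Z_i\cup Y_i$ or is of type~(ii). It is properly coloured by $\varphi_i$ in the first case and by (T3) in the second. So $G[K_i\cup Y_i]$ is bipartite. \dia

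\medskip\noindent
As $X'\cup Y\subseteq V(F')$, the lemma follows. \qed
\end{proof}

\head{Proof of Theorem~\ref{t-mim}.}
Call a family $\mathcal S$ of subsets of $A$ \emph{sufficient} for $A$ if the following holds: whenever $X\subseteq A$, $Y\subseteq V\setminus A$ and $X\cup Y$ is a solution, there is some $X'\in\mathcal S$ such that $w(X')\geq w(X)$ and $X'\cup Y$ is a solution. We compute a sufficient family for the set $A$ of each node of the layout, working upwards from the leaves.

At a leaf $v$ we take $\{\emptyset,\{v\}\}$. At a node whose children have sets $A_1,A_2$ and families $\mathcal S_1,\mathcal S_2$, we form all unions $X_1\cup X_2$ with $X_1\in\mathcal S_1$ and $X_2\in\mathcal S_2$. This family is sufficient, as we can first replace $X\cap A_1$ and then $X\cap A_2$. For each test we keep one heaviest member that passes it, if there is one, and we discard all other members. By Lemma~\ref{l-test}, the remaining family is still sufficient, and it has size $n^{O(d^2)}$.

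At the root, taking $Y=\emptyset$ shows that the family contains a solution of maximum weight. The total running time is $n^{O(d^2)}$. \qed

\medskip
Layouts of bounded mim-width can be computed in polynomial time for interval, permutation, circular-arc and convex graphs~\cite{BV13}. Hence \WSOCT\ is polynomial-time solvable on all of these classes.

\section{Conclusions}\label{s-con}

With our results and those of~\cite{PPR22a}, the subset transversal problems for odd cycles, even cycles and all cycles are classified on $H$-free graphs for every $H$, both with and without weights. Theorem~\ref{t-core} also locates the source of the difference between the weighted and unweighted problems. On $(sP_1+P_4)$-free graphs, weights can cause hardness only through solutions that retain at most $6s+11$ terminals.

The classification of the third problem of~\cite{BJPP22}, {\sc Subset Vertex Cover}, is still incomplete; see~\cite{BOPPRL23} for the open cases. Our results do not address the following question from~\cite{BJPP22}.

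\begin{open}
Is {\sc Subset Vertex Cover} polynomial-time solvable for $P_5$-free graphs?
\end{open}

\noindent
The quadratic exponent in Theorem~\ref{t-mim} arises because each of the $O(d)$ marked blocks has its own representatives. We do not know if this can be avoided, and we have not treated even cycles in this setting.

\begin{open}
Given a layout of mim-width $d$, can \SOCT\ be solved in time $n^{O(d)}$? Does \SECT\ have an \XP\ algorithm for this parameter?
\end{open}

\end{document}
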